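# Convolution rank and the realization of input-output maps over cocommutative and cofree bialgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grossman and Larson proved that a functional on a primitively generated bialgebra in characteristic 0 has a finite-dimensional realization if and only if its Lie rank is finite. We introduce the *convolution rank*, which equals the Lie rank in their setting. We prove that it is exactly the minimal dimension of a realization, over every field, for every cocommutative bialgebra and every cofree connected bialgebra. In the cofree case the minimum is attained by a ring of noncommutative power series and equals the inner rank of a Hankel matrix. For commutative state algebras we solve the realization problem over all connected bialgebras. As an application, compressed subgroups of free pro-ℓ groups are inert.

## 1. Introduction

Let $H$ be a bialgebra over a field $k$. Its dual $H^*$ is a right $H$-module algebra under $(a\leftharpoonup h)(g)=a(hg)$.

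A *realization* of a set $P\subseteq H^*$ is a right $H$-module algebra $R$, not necessarily commutative, with an augmentation $\epsilon$, such that every $p\in P$ has the form $p(h)=\epsilon(f\cdot h)$ for some $f\in R$. In the language of [GL1], each $p$ is *differentially produced* by $R$. The *dimension* of the realization is $\dim R^+/(R^+)^2$, where $R^+=\ker\epsilon$.

Let $d(P)$ be the least dimension of a realization. The *Lie rank* $\lambda(P)$ is the rank of the matrix $(p(hg))$ with rows $g\in\operatorname{Prim}H$ and columns $(p,h)\in P\times H$. All ranks and dimensions take values in $\mathbb N\cup\{\infty\}$.

### Previous results

The following theorem generalizes work of Fliess [F] and Reutenauer [R].

**Theorem (Grossman–Larson [GL1]).** *Let $H$ be primitively generated and $\operatorname{char}k=0$. For $p\in H^*$ the following are equivalent: $\lambda(p)<\infty$; $d(p)<\infty$; $p$ is realized by a subalgebra of $H^*$ isomorphic to some $k[[x_1,\dots,x_N]]$.*

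Grossman and Larson later treated hybrid systems [GL2] and extended the theorem to finite families [GL3]. Beauchard, Le Borgne and Marbach [BLM] recently characterized convergent realizations for real and complex Lie algebras. To my knowledge, all earlier versions of the theorem concern cocommutative bialgebras in characteristic 0. The Lie rank criterion is false if either restriction is dropped (Examples 1 and 2), so a different invariant is needed.

### New results

Let $H^1$ be the irreducible component of $1$ in $H$, which is a sub-bialgebra. We call $H$ *connected* if $H=H^1$. We call it *cofree* if, as a coalgebra, it is a tensor coalgebra $\bigoplus_n V^{\otimes n}$ with deconcatenation. Cofree bialgebras are connected. They include the shuffle and quasi-shuffle algebras and the Malvenuto–Reutenauer algebra [AS].

Put $A=(H^1)^*$ and $\mathfrak m=\{a\in A:a(1)=0\}$. For $p\in H^*$ and $h\in H$, define the *centered translate* $p_h\in\mathfrak m$ by
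$$p_h(g)=p(hg)-p(h)\epsilon(g)\qquad(g\in H^1).$$

**Definition.** The *convolution rank* $\rho(P)$ is the least $N$ for which there are $y_1,\dots,y_N\in\mathfrak m$ with
$$p_h\in y_1A+\dots+y_NA\qquad\text{for all }p\in P,\ h\in H.$$

**Theorem A.** *Let $k$ be any field, let $H$ be cocommutative or cofree, and let $P\subseteq H^*$ be any subset. Then*
$$d(P)=\rho(P).$$
*If this number $N$ is finite, then $P$ is realized in dimension $N$ by a subalgebra $S\times R'$ of $H^*$. The augmentation factors through $S$, the factor $R'$ is absent when $H$ is connected, and:*

1. *if $H$ is cocommutative and $\operatorname{char}k=0$, then $S\cong k[[x_1,\dots,x_N]]$ and $N=\lambda(P)$;*
2. *if $H$ is cocommutative and $k$ is perfect of characteristic $\ell>0$, then $S\cong k[[x_1,\dots,x_N]]/(x_1^{q_1},\dots,x_r^{q_r})$, where $0\le r\le N$ and the $q_i>1$ are powers of $\ell$;*
3. *if $H$ is cofree, then $S\cong k\langle\langle x_1,\dots,x_N\rangle\rangle$.*

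*For connected $H$, this $S$ is canonical: it is the smallest closed $H$-stable subalgebra of $H^*$ that realizes $P$ in dimension $N$.*

In the cofree case $\rho$ is a matrix rank. Choose a basis $X$ of $V$, so that the words in $X$ form a basis of $H$ and $A=k\langle\langle X\rangle\rangle$. Define a matrix $\mathcal H(P)$ over $A$ by
$$\mathcal H(P)_{x,(p,h)}=\sum_{\text{words }w}p\big(h\cdot(xw)\big)\,w\qquad(x\in X,\ p\in P,\ h\in H).$$
Here $xw$ is a concatenated word and the dot is the product of $H$. The matrix of constant terms is the classical Lie–Hankel matrix, of rank $\lambda(P)$. The *inner rank* of a matrix is the least $N$ such that it is the product of a matrix with $N$ columns and a matrix with $N$ rows.

**Theorem B.** *If $H$ is cofree, then $d(P)$ is the supremum of the inner ranks of the finite submatrices of $\mathcal H(P)$.*

For commutative state algebras, neither cocommutativity nor cofreeness is needed. Let $I_P$ be the closed right ideal of $A$ generated by all $p_h$.

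**Theorem C.** *Let $H$ be any connected bialgebra over any field. Then $P$ has a commutative realization of finite dimension if and only if the $p_h$ commute pairwise and $I_P$ is finitely generated. The least dimension of such a realization is the least number $N$ of generators of $I_P$. In characteristic 0 it is attained by a subalgebra of $H^*$ isomorphic to $k[[x_1,\dots,x_N]]$.*

Example 4 shows that the equality $d=\rho$ does not extend to all connected bialgebras.

The connected case of Theorem A(1) is the Grossman–Larson theorem. The normal form in A(2) is that of the Dieudonné–Cartier theorem [Ga, §5]; what is new there is the rank criterion and the exact dimension.

The cofree case needs a different construction, since the algebra generated by the translates of $p$ can have infinite cotangent dimension even when $d(p)=2$ (Example 3). We take an extremal right ideal and prove that it comes from a subalgebra. This strategy is modelled on Jaikin-Zapirain's work on subgroups of free groups [J]. His proof uses $\mathbb F_2$ and subgroups of index two. Ours uses the coradical filtration and works over every field.

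## 2. Stable subalgebras and right ideals

In Sections 2–4, except in §3.3, $H$ is connected, so $A=H^*$. Let $H_n$ be the coradical filtration, with $H_{-1}=0$. It is a bialgebra filtration, and
$$\Delta h\in h\otimes1+H_{n-1}\otimes H\qquad(h\in H_n).\tag{1}$$
Every nonzero right $H$-comodule contains some $v\neq0$ with coaction $v\otimes1$. In particular, every nonzero right coideal of $H$ contains $1$. See [Mo, Ch. 5].

Give $A$ the finite topology. Each closed subalgebra $S$ is local and pseudocompact. All $S$-modules below are pseudocompact, their homomorphisms are continuous, and *free* means isomorphic to a product $S^J$. We use these standard facts [Bru; Ga, §0].

- Continuous linear maps have closed image, and free modules are projective.
- (Nakayama.) For a left module $M$, lifting a topological basis of $M/\overline{S^+M}$ gives a surjection $S^J\to M$ with kernel in $(S^+)^J$. We call it a *minimal cover*. The same holds for right modules.

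Put $e(S)=\dim S^+/\overline{(S^+)^2}$. For a right $A$-module $M$, put $\mu(M)=\dim M/\overline{M\mathfrak m}$. This is its least number of generators.

A *stable subalgebra* is a closed subalgebra $S\subseteq A$ with $S\leftharpoonup H\subseteq S$. Write $I(S)=\overline{S^+A}$. The closed subalgebra $S_P$ generated by the $p_h$ is the smallest stable subalgebra containing $P$, and $I(S_P)=I_P$.

The next three lemmas are essentially a dual form of Masuoka's correspondence [Ma]; compare also [Sk]. We include proofs.

**Lemma 2.1.** *Let $S$ be stable. Let $M$ be a left $S$-module with a right $H$-action by continuous operators such that $(sm)\cdot h=\sum(s\leftharpoonup h_{(1)})(m\cdot h_{(2)})$. Then every minimal cover of $M$ is an isomorphism.*

*Proof.* Let $(e_j)$ be the lifted basis and suppose $\sum s_je_j=0$. Assume inductively that all $s_j$ vanish on $H_{n-1}$. Apply $h\in H_n$ to the relation and reduce modulo $\overline{S^+M}$. By (1), the result is $\sum s_j(h)\bar e_j=0$. So all $s_j$ vanish on $H_n$. Hence all $s_j$ are zero. ∎

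**Lemma 2.2.** *If $S$ is stable, then $\mu(I(S))=e(S)$. If $S\subsetneq T$ are stable, then $I(S)\ne I(T)$.*

*Proof.* For stable $S\subseteq T$, Lemma 2.1 gives $T=\prod_jSe_j$ with $e_0=1$ and $e_j\in T^+$ for $j\neq0$. Thus
$$\overline{S^+T}=\prod_jS^+e_j,\qquad \overline{S^+T^+}=\overline{(S^+)^2}\times\prod_{j\ne0}S^+e_j.$$
Taking $T=A$ proves the first claim.

If $S\ne T$, some $e_j$ lies in $T^+\setminus\overline{S^+T}$. The analogous decomposition of $A$ over $T$ gives a left $T$-linear retraction $A\to T$. It maps $I(S)$ into $\overline{S^+T}$, so $e_j\notin I(S)$. ∎

For a closed right ideal $I\subseteq\mathfrak m$, put
$$S(I)=\{a\in A:a_h\in I\text{ for all }h\in H\}.$$

**Lemma 2.3.**

(a) *$S(I)$ is a stable subalgebra, and $S(I)^+\subseteq I$.*

(b) *$S(I(T))=T$ for every stable $T$.*

(c) *If $I^\perp$ is a subalgebra of $H$, then $I(S(I))=I$.*

*Proof.* Put $K=I^\perp$. Then $1\in K$ and $\Delta K\subseteq K\otimes H$. An element $a$ lies in $S(I)$ exactly when $a(hg)=a(h)\epsilon(g)$ for all $h\in H$ and $g\in K$.

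(a) This condition defines a closed $H$-stable subspace containing $1$. For $a,b\in S(I)$ and $g\in K$,
$$(ab)(hg)=\sum a(h_{(1)}g_{(1)})\,b(h_{(2)}g_{(2)})=\sum a(h_{(1)})\,b(h_{(2)}g)=(ab)(h)\epsilon(g).$$
Finally, $a=a_1\in I$ for $a\in S(I)^+$.

(b) Clearly $T\subseteq S(I(T))$. By (a), both subalgebras have the same associated ideal. Apply Lemma 2.2.

(c) Call a subspace $W\subseteq H$ *admissible* if $\Delta W\subseteq W\otimes H$ and $WK\subseteq W$. Suppose that $W$ is admissible, $x\notin W$, and $\Delta x\in x\otimes1+W\otimes H$. Then $W+xK$ is admissible. The map $K\to H/W$, $g\mapsto xg+W$, is a comodule map whose kernel does not contain $1$, so it is injective.

View $k$ as a right $K$-module through $\epsilon$. It follows that every $K$-linear map $W\to k$ extends to $W\oplus xK$, with any prescribed value at $x$. Such an $x$ exists whenever $W\neq H$. By Zorn's lemma, every $K$-linear map $W\to k$ extends to $H$.

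Suppose that the right coideal $K'=I(S(I))^\perp$ strictly contains $K$. Choose $x\in K'\setminus K$ with $\Delta x\in x\otimes1+K\otimes H$. By the above, there is a $K$-linear map $a:H\to k$ with $a(K)=0$ and $a(x)=1$. Then $a\in S(I)^+$, which contradicts $x\in K'$. ∎

**Proposition 2.4.** *We have*
$$d(P)=\min\{e(T):T\supseteq P\text{ stable}\},\qquad \rho(P)=\min\{\mu(I):I_P\subseteq I\subseteq\mathfrak m\},$$
*where $I$ ranges over closed right ideals. Moreover,*
$$\lambda(P)\le\rho(P)\le d(P)\le e(S_P)=\mu(I_P).$$

*Proof.* A realization $R$ gives a map of augmented $H$-module algebras
$$\varphi:R\to A,\qquad\varphi(f)(h)=\epsilon(f\cdot h).$$
The closure $T$ of its image is stable and contains $P$. The image of $R^+/(R^+)^2$ is dense in $T^+/\overline{(T^+)^2}$, so $e(T)\le\dim R^+/(R^+)^2$.

Conversely, a stable $T\supseteq P$ realizes $P$, with $f=p$. If $e(T)=N<\infty$, then $T^+=\sum_{i=1}^Ny_iT$ for suitable $y_i$. So $(T^+)^2=\sum y_iT^+$ is closed, and the realization has dimension $N$. This proves the first formula.

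The second formula holds because finitely generated right ideals are closed. For primitive $g$ and $y\in\mathfrak m$ we have $(ya)(g)=y(g)a(1)$, which gives $\lambda\le\rho$. The remaining assertions follow from the two formulas and Lemma 2.2. ∎

## 3. Commutative realizations

### 3.1. The dimension

Following Lech [L], call elements $x_0,\dots,x_N$ of a commutative ring *independent* if $\sum x_it_i=0$ implies that every $t_i$ lies in $(x_0,\dots,x_N)$. We use a theorem of Brochard [Bro, Theorem 1.1(3)], which has no Noetherian hypothesis:

> *In a commutative local ring, let $x_0,\dots,x_N$ be independent. If $x_i=\sum_{j=0}^Nw_{ij}u_j$ with all $u_j$ in the maximal ideal, then $\det(w_{ij})\notin(x_0,\dots,x_N)$.*

**Lemma 3.1.** *Let $S\subseteq T$ be stable, with $T$ commutative. If $S^+\subseteq y_1T+\dots+y_NT$ with $y_i\in T^+$, then $e(S)\le N$.*

*Proof.* Otherwise, choose a closed subspace $\mathfrak b\supseteq\overline{(S^+)^2}$ of codimension $N+1$ in $S^+$. It is an ideal of $S$. Let $x_0,\dots,x_N$ be a basis of $S^+/\mathfrak b$.

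By Lemma 2.1, the local ring $T'=T/\overline{\mathfrak bT}$ is isomorphic to $(S/\mathfrak b)^J$ as an $S$-module. If $\sum x_it_i=0$ in $T'$, then every coordinate of every $t_i$ has zero augmentation. Hence $t_i\in(S^+/\mathfrak b)^J=(x_0,\dots,x_N)T'$. So the $x_i$ are independent in $T'$.

Apply Brochard's theorem with $(u_0,\dots,u_N)=(0,y_1,\dots,y_N)$ and $w_{i0}=0$. The determinant is zero, a contradiction. ∎

Suppose that $H$ is cocommutative. Taking $S=S_P$ and $T=A$ in the lemma gives $e(S_P)\le\rho(P)$. By Proposition 2.4,
$$\rho(P)=d(P)=e(S_P).\tag{2}$$

Now let $H$ be any connected bialgebra, and let $R$ be a commutative realization of finite dimension $n$. Then $T=\overline{\varphi(R)}$ is commutative and contains $S_P$, and the ideal $T^+$ is generated by $n$ elements. Thus the $p_h$ commute, and Lemma 3.1 gives $\mu(I_P)=e(S_P)\le n$. Conversely, if the $p_h$ commute and $\mu(I_P)<\infty$, then $S_P$ is a commutative realization of dimension $\mu(I_P)$. This proves Theorem C apart from its last sentence, which follows from Proposition 3.2.

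### 3.2. The state algebra

**Proposition 3.2.** *Let $\operatorname{char}k=0$, and let $S$ be a commutative stable subalgebra with $e(S)=N<\infty$. Then $S\cong k[[x_1,\dots,x_N]]$.*

*Proof.* We pass to associated graded objects, as is done for subalgebras of $H$ in [BG]. We need two classical results.

- For connected $H$, the algebra $\operatorname{gr}H$ is commutative [Sw, §11.2].
- A commutative connected graded Hopf algebra in characteristic 0 is a polynomial algebra on homogeneous generators [MM, Theorem 7.5, with degrees doubled].

Put $F^nS=S\cap H_{n-1}^\perp$. This is a complete separated algebra filtration with $(S^+)^n\subseteq F^nS$. Hence $\dim S/F^nS=O(n^N)$.

The algebra $G=\operatorname{gr}S$ is a subalgebra of the graded dual of $\operatorname{gr}H$, with finite-dimensional components. Therefore $G^\perp\subseteq\operatorname{gr}H$ is a coideal. Since $S$ is stable, $G$ is stable under $\operatorname{gr}H$. So $G^\perp$ is a left ideal, and by commutativity a two-sided ideal. Thus $G$ is the graded dual of the connected graded Hopf algebra $\operatorname{gr}H/G^\perp$, and is itself a Hopf algebra.

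It follows that $G$ is polynomial. By the growth bound, it has $m\le N$ generators. Lifting them gives a filtered map $k[[x_1,\dots,x_m]]\to S$, with the variables weighted by the degrees of the generators. This map is bijective on associated graded algebras, hence bijective. Comparing cotangent spaces gives $m=N$. ∎

**Proposition 3.3** (Dieudonné–Cartier; compare [Ga, §5]). *Let $H$ be cocommutative and $k$ perfect of characteristic $\ell$. A stable subalgebra $S$ with $e(S)=N<\infty$ has the form in Theorem A(2).*

*Proof.* Write $S=B/\mathfrak a$ with $B=k[[x_1,\dots,x_N]]$ and $\mathfrak a\subseteq(B^+)^2$. By cocommutativity, $S\hat\otimes S$ is an $H$-module algebra under the diagonal action. The kernel $\mathfrak d$ of the multiplication $S\hat\otimes S\to S$ is $H$-stable. By Lemma 2.1, the module of continuous differentials
$$\mathfrak d/\mathfrak d^2\cong S^N/\langle(\partial_1f,\dots,\partial_Nf):f\in\mathfrak a\rangle$$
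is free on its $N$ minimal generators. Hence $\partial_i\mathfrak a\subseteq\mathfrak a$ for all $i$.

Let $B^{(\ell)}$ be the subring of $\ell$th powers. Write $f\in\mathfrak a$ as $\sum f_\alpha x^\alpha$ with $0\le\alpha_i<\ell$ and $f_\alpha\in B^{(\ell)}$. Applying the operators $\partial^\alpha$ in order of decreasing $|\alpha|$ shows that every $f_\alpha$ lies in $\mathfrak a$. Thus
$$\mathfrak a=(\mathfrak a\cap B^{(\ell)})B.\tag{3}$$

The image $S^{(\ell)}$ of $B^{(\ell)}$ is a closed subalgebra of $S$. It is stable. Indeed, expand the $\ell$-fold coproduct of $h$ in a basis $(b_i)$ of $H$. In $s^\ell\leftharpoonup h$, each nontrivial cyclic orbit of terms sums to zero. What remains is a linear combination of the elements $(s\leftharpoonup b_i)^\ell$.

We use induction on the least $m$ such that $S^{(\ell^m)}$ is reduced. Such an $m$ exists because $S$ is Noetherian. If $m=0$, then $\mathfrak a$ is radical. So (3) gives $\mathfrak a\subseteq\mathfrak a^2$, and $\mathfrak a=0$.

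If $m>0$, induction gives $S^{(\ell)}\cong k[[z_1,\dots,z_n]]/(z_1^{q_1},\dots,z_r^{q_r})$. Lift $B^{(\ell)}\to S^{(\ell)}$ to a surjection onto $k[[z_1,\dots,z_n]]$. Choose coordinates $w_1,\dots,w_N$ of $B^{(\ell)}$ that map to $z_1,\dots,z_n,0,\dots,0$. Their $\ell$th roots $t_i$ are coordinates of $B$, and (3) gives
$$\mathfrak a=(t_1^{\ell q_1},\dots,t_r^{\ell q_r},t_{n+1}^\ell,\dots,t_N^\ell).\qquad∎$$

Equation (2) and these propositions prove Theorem A for connected cocommutative $H$, with $S=S_P$, except for the claim $N=\lambda(P)$ in characteristic 0. In that case $H=U(\operatorname{Prim}H)$. The Lie subalgebra
$$L=\{g\in\operatorname{Prim}H:p(Hg)=0\text{ for all }p\in P\}$$
has codimension $\lambda(P)$. As in [GL1, Lemma 2.1], the Poincaré–Birkhoff–Witt theorem shows that the stable subalgebra $(HL)^\perp\supseteq P$ is a power series ring in $\lambda(P)$ variables. So $d(P)\le\lambda(P)$, and Proposition 2.4 gives equality.

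### 3.3. Cocommutative bialgebras that are not connected

A cocommutative $H$ is the direct sum of its irreducible components [Sw, Theorem 8.0.5]. Write $H=H^1\oplus H'$ accordingly.

Let $C$ be a component, with simple subcoalgebra $D$. The coalgebra $C\otimes H^1$ has coradical $D\otimes1$. Its image $CH^1$ under multiplication therefore has coradical $D$ [Mo, 5.1.10 and 5.3.5]. Hence $CH^1\subseteq C$, and so $H'H^1\subseteq H'$.

Put $P^1=\{(p\leftharpoonup h)|_{H^1}:p\in P,\ h\in H\}$. The definitions give $\rho(P)=\rho(P^1)$ and $\lambda(P)=\lambda(P^1)$. A realization of $P$ over $H$ realizes $P^1$ over $H^1$, so $d(P)\ge d(P^1)$.

Conversely, let $S=S_{P^1}$ and put
$$R=\{q\in H^*:(q\leftharpoonup h)|_{H^1}\in S\text{ for all }h\in H\}.$$
This is an $H$-stable subalgebra of $H^*=(H^1)^*\times(H')^*$ containing $P$. Its first projection lies in $S$. It contains $S\times0$, because $H'H^1\subseteq H'$. Thus $R=S\times R'$ for a unital algebra $R'$, and $R^+/(R^+)^2=S^+/(S^+)^2$. The connected case now gives Theorem A for all cocommutative $H$. ∎

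## 4. Cofree bialgebras

Now $A=k\langle\langle X\rangle\rangle$, where $X$ may be infinite. The right module $\mathfrak m=\prod_{x\in X}xA$ is free. If $F$ is a free right module, every element of $\overline{F\mathfrak m}$ has a unique expression $\sum_xf_xx$ with $f_x\in F$. For a closed submodule $M\subseteq F$,
$$\overline{M\mathfrak m}=\Big\{\sum_xf_xx:\ f_x\in M\text{ for all }x\Big\}.\tag{4}$$
We call $\mu(M)$ the *rank* of $M$.

**Lemma 4.1.** *Let $F$ be a free right $A$-module. All submodules in this lemma are closed.*

(a) *Every submodule of $F$ is free. Rank is additive in short exact sequences of free modules.*

(b) *The intersection of a downward directed family of submodules of rank at most $N<\infty$ has rank at most $N$. So does the closure of the union of an upward directed such family.*

(c) *Suppose that the least rank $N$ of a submodule containing a given $M\subseteq F$ is finite. Then there is a smallest submodule of rank $N$ containing $M$. We call it the* hull *of $M$.*

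(d) *Let $I\subseteq F$ have finite rank, and suppose that $\mu(J)\ge\mu(I)$ whenever $I\subseteq J\subseteq F$. If $E$ is free of finite rank and $\psi:E\to F/I$ is a homomorphism, then $\mu(\ker\psi)\le\mu(E)$.*

*Proof.* (a) Let $\pi:F'\to M$ be a minimal cover, with kernel $Z\subseteq\overline{F'\mathfrak m}$. If $\sum f_xx\in Z$, then $\sum\pi(f_x)x=0$ in $F$, so every $f_x$ lies in $Z$. Thus $Z=\overline{Z\mathfrak m}$, and $Z=0$. Short exact sequences of free modules split.

(b) Let $M=\bigcap M_i$. By (4) and uniqueness of the coefficients, $\overline{M\mathfrak m}=\bigcap\overline{M_i\mathfrak m}$. Suppose that a subspace $W\subseteq M$ of dimension $N+1$ meets $\overline{M\mathfrak m}$ trivially. By directedness, $W$ meets some $\overline{M_i\mathfrak m}$ trivially. This contradicts $\mu(M_i)\le N$.

If instead $M=\overline{\bigcup M_i}$, the images of the $M_i$ in $M/\overline{M\mathfrak m}$ form a directed family of subspaces of dimension at most $N$ with dense union. So $\mu(M)\le N$.

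(c) Let $I,J\supseteq M$ have rank $N$. The exact sequence $0\to I\cap J\to I\oplus J\to I+J\to0$ gives
$$\mu(I\cap J)+\mu(I+J)=2N.$$
Both terms are at least $N$, so $\mu(I\cap J)=N$. The submodules of rank $N$ containing $M$ are therefore downward directed. Apply (b).

(d) Lift $\psi$ to $\tilde\psi:E\to F$, and put $J=I+\tilde\psi(E)$. The surjection $E\oplus I\to J$, $(a,b)\mapsto\tilde\psi(a)-b$, has kernel isomorphic to $\ker\psi$. Hence
$$\mu(\ker\psi)=\mu(E)+\mu(I)-\mu(J)\le\mu(E).\qquad∎$$

The construction of a hull makes no use of the multiplication of $H$. The key point is that the hull of $I_P$ is nevertheless compatible with it.

**Proposition 4.2.** *Suppose that $N=\rho(P)<\infty$, and let $I$ be the hull of $I_P$ in $\mathfrak m$. Then $K=I^\perp$ is a subalgebra of $H$.*

*Proof.* We first note the following rigidity property:
$$\text{every homomorphism }\psi:I\to\mathfrak m/I\text{ that vanishes on }I_P\text{ is zero.}\tag{5}$$
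Indeed, $\ker\psi$ contains $I_P$ and has rank at most $N$ by Lemma 4.1(d). By minimality of the hull, $\ker\psi=I$.

We prove by induction on $n$ that $I\leftharpoonup g\subseteq I$ for all $g\in K\cap H_n$. The case $n=-1$ is trivial. For $g\in K\cap H_n$, define
$$\psi_g:I\to\mathfrak m/I,\qquad a\mapsto(a\leftharpoonup g)+I.$$
The values lie in $\mathfrak m/I$ because $(a\leftharpoonup g)(1)=a(g)=0$.

Since $K$ is a right coideal, (1) gives $\Delta g=g\otimes1+\sum g'\otimes g''$ with $g'\in K\cap H_{n-1}$. For $a\in I$ and $b\in A$, the induction hypothesis gives
$$(ab)\leftharpoonup g=(a\leftharpoonup g)b+\sum(a\leftharpoonup g')(b\leftharpoonup g'')\equiv(a\leftharpoonup g)b\pmod I.$$
So $\psi_g$ is a continuous homomorphism of right $A$-modules. It vanishes on the generators of $I_P$, since
$$p_h\leftharpoonup g=p_{hg}+p_h(g)1=p_{hg}\in I.$$
By (5), $\psi_g=0$. This completes the induction.

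Finally, for $g,g'\in K$ and $a\in I$ we have $a(gg')=(a\leftharpoonup g)(g')=0$. So $gg'\in K$. ∎

**Proof of Theorem A for cofree $H$.** Since $\rho\le d$, we may assume that $N=\rho(P)<\infty$. Let $I$ be the hull of $I_P$ in $\mathfrak m$, and put $S=S(I)$. Then $S$ is stable and contains $P$. Proposition 4.2 and Lemma 2.3(c) give $I(S)=I$. By Lemma 2.2, $e(S)=N$. Hence $d(P)=N$.

Choose $y_1,\dots,y_N\in S^+$ lifting a basis of $S^+/\overline{(S^+)^2}$. They generate $I$, which is free of rank $N$, so they form an $A$-basis of $I$. The continuous homomorphism
$$k\langle\langle x_1,\dots,x_N\rangle\rangle\to S,\qquad x_i\mapsto y_i,$$
is surjective. Suppose that $f\ne0$ lies in its kernel and has least possible order. Its constant term is zero, so $f=\sum x_if_i$. Then $\sum y_if_i(y)=0$, so every $f_i(y)=0$. Some $f_i$ is nonzero and has smaller order than $f$, a contradiction. Thus the map is an isomorphism.

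Let $T\supseteq P$ be any stable subalgebra with $e(T)=N$. Then $I(T)$ has rank $N$ and contains $I_P$, so $I\subseteq I(T)$. By Lemma 2.3(b), $S\subseteq S(I(T))=T$. ∎

**Proof of Theorem B.** We have $p_h=\sum_xx\,\mathcal H(P)_{x,(p,h)}$. So the isomorphism $\mathfrak m\cong A^X$ identifies $I_P$ with the closed column module of $\mathcal H(P)$. The inner rank of a matrix is the least rank of a closed submodule containing its columns. Hence $\mathcal H(P)$ has inner rank $\rho(P)=d(P)$, and no submatrix has larger inner rank.

Conversely, suppose that the finite submatrices have maximal inner rank $N<\infty$, attained on rows $Y_0$ and columns $Z_0$. Fix a finite set of rows $Y\supseteq Y_0$. For finite $Z\supseteq Z_0$, the hulls in $A^Y$ of the corresponding column modules have rank $N$ and increase with $Z$. By Lemma 4.1(b), the module generated by all columns restricted to $Y$ has a hull $E_Y\subseteq A^Y$ of rank $N$.

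Let $Y'\supseteq Y$ be finite, and let $\pi:A^{Y'}\to A^Y$ be the projection. The image $\pi(E_{Y'})$ contains the restricted columns and has rank at most $N$. So it has rank $N$ and contains $E_Y$. By additivity of rank, $\pi$ is injective on $E_{Y'}$. Then $E_{Y'}\cap\pi^{-1}(E_Y)\cong E_Y$ has rank $N$ and contains the columns restricted to $Y'$, so it equals $E_{Y'}$.

Thus all the maps $E_{Y'}\to E_Y$ are isomorphisms. The inverse limit $\varprojlim E_Y\subseteq A^X$ has rank $N$ and contains every column. Hence $\rho(P)\le N$. ∎

## 5. Examples and sharpness

All four examples use one construction. Let $z_0,z_1,\ldots\in A$ tend to $0$ and be *primitive*, meaning that $z_n(hg)=z_n(h)\epsilon(g)+\epsilon(h)z_n(g)$. Suppose that there are $h_n\in\ker\epsilon$ with $z_m(h_n)=\delta_{mn}$. Put $p=\sum_iz_{2i}z_{2i+1}$. Then
$$p_h=\epsilon(h)p+\sum_i\big(z_{2i}(h)z_{2i+1}+z_{2i+1}(h)z_{2i}\big).$$
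So every $z_n$ is a centered translate of $p$, and $S_p$ is the closed subalgebra generated by the $z_n$.

**Example 1 (Lie rank fails in characteristic $\ell$).** Let $H$ be the divided power bialgebra with dual $k[[x_0,x_1,\dots]]$, where the $x_n$ are primitive. Take $z_n=x_n^\ell$. No $p_h$ has a linear term, so $\lambda(p)=0$. But $S_p=k[[x_0^\ell,x_1^\ell,\dots]]$, so $d(p)=\infty$ by (2).

**Example 2 (Lie rank fails without cocommutativity).** Let $H$ be the shuffle algebra on letters $x_n,y_n$ ($n\ge0$), over any field. Take $z_n=[x_n,y_n]$. Again $\lambda(p)=0$. For every $m$, the matrix $\mathcal H(p)$ contains $\operatorname{diag}(y_0,\dots,y_m)$. This has inner rank $m+1$, because its determinant is nonzero after the variables are made to commute. So $d(p)=\infty$.

**Example 3 (the translates need not generate a minimal realization).** Let $H$ be the shuffle algebra on $x,y$. Take $z_n=(\operatorname{ad}x)^ny$, and let $h_n$ be the coefficient functional of $x^ny$. Each $h_n$ vanishes on $(S_p^+)^2$, so $e(S_p)=\infty$. However, $A$ itself is a realization of dimension $2$. Since $S_p$ is noncommutative, $d(p)=2$.

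**Example 4 (a connected bialgebra with $\rho(p)\le2$ and $d(p)=\infty$).** Let $\operatorname{char}k=0$. Let $A$ be the algebra of all formal series in noncommuting variables $x,y$ and central variables $u_i,v_i$ ($i\ge1$). Define a continuous multiplicative coproduct by making $y,u_i,v_i$ primitive and setting
$$\Delta_Ax=x\otimes1+1\otimes x+\sum_iu_i\otimes v_i.$$
It is coassociative, since the last sum is bilinear in primitive elements. The span $H$ of the coefficient functionals is a connected bialgebra with $H^*=A$.

The element $\sum u_i\otimes v_i$ is central, so the elements $z_n=(\operatorname{ad}x)^ny$ are primitive. Take $h_n$ as in Example 3. Every $p_h$ lies in $xA+yA$, so $\rho(p)\le2$.

Suppose that $p$ lies in a stable subalgebra $S$ with $e(S)<\infty$. Let $\xi,\alpha_i,\beta_i\in\operatorname{Prim}H$ be the coefficient functionals of $x,u_i,v_i$. Evaluating on the generators shows that $[\alpha_i,\beta_j]=\delta_{ij}\xi$.

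For $a\in S$, the bilinear form $(g,g')\mapsto a(gg')=(a\leftharpoonup g)(g')$ on $\operatorname{Prim}H$ has rank at most $e(S)$, because $g'$ kills $k+\overline{(S^+)^2}$. So its antisymmetrization $a([g,g'])$ has finite rank, which forces $a(\xi)=0$. By stability, $a(h\xi)=0$ for all $h$.

Thus $S$ is killed by the derivation $(\mathrm{id}\otimes\xi)\Delta_A$, which sends $x$ to $1$ and the other variables to $0$. Since $\operatorname{char}k=0$, no element of $S^+$ contains a monomial $x^m$ with $m\ge0$. It follows that every $h_n$ vanishes on $\overline{(S^+)^2}$. The $z_n$ are then linearly independent modulo $\overline{(S^+)^2}$, a contradiction.

## 6. An application to free pro-ℓ groups

Write $\operatorname{rk}$ for the least number of topological generators of a pro-$\ell$ group. A finitely generated closed subgroup $G\le F$ is *compressed* if $\operatorname{rk}G\le\operatorname{rk}U$ for all closed subgroups $U\supseteq G$. It is *inert* if $\operatorname{rk}(G\cap U)\le\operatorname{rk}U$ for all closed subgroups $U$.

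For discrete free groups, Dicks and Ventura asked whether these notions coincide, and Jaikin-Zapirain [J] proved that they do. Inertia of retracts in free pro-$\ell$ and Demushkin groups is treated in [So]. Theorem A gives the pro-$\ell$ analogue of Jaikin-Zapirain's theorem for every prime.

**Corollary D.** *A finitely generated closed subgroup $G$ of a free pro-$\ell$ group $F$ of finite rank is compressed if and only if it is inert.*

*Proof.* Inert subgroups are clearly compressed.

For the converse, let $k=\mathbb F_\ell$, and let $H$ be the bialgebra of continuous functions $F\to k$. By the Magnus–Lazard isomorphism [Se, I.1.5], $A=k[[F]]\cong k\langle\langle X\rangle\rangle$. So $H$ is cofree.

The annihilator of a stable subalgebra is an ideal of $H$, so the subalgebra is the closed span of a closed subset of $F$. This subset is a closed submonoid, hence a subgroup. The stable subalgebras are therefore the algebras $k[[U]]$ for closed $U\le F$. For these,
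$$I(k[[U]])=I_U=\overline{(U-1)A},\qquad A/I_U=k[[U\backslash F]],\qquad\mu(I_U)=e(k[[U]])=\operatorname{rk}U.$$

Let $G$ be compressed. Theorem A with $P=G$ gives $\rho(G)=d(G)=\operatorname{rk}G=\mu(I_G)$. So $I_G\subseteq\mathfrak m$ satisfies the hypothesis of Lemma 4.1(d).

Let $U$ be a closed subgroup of finite rank, and let $W\supseteq U$ be an open subgroup. Consider the homomorphism
$$A\to k[[G\backslash F]]\otimes k[W\backslash F],\qquad f\mapsto Gf\otimes Wf\quad(f\in F),$$
where $F$ acts diagonally on the target. Its kernel is $I_{G\cap W}$, and it maps $I_U$ into $(\mathfrak m/I_G)\otimes k[W\backslash F]$.

Since $F$ is pro-$\ell$, the composition factors of $k[W\backslash F]$ are trivial. So $(\mathfrak m/I_G)\otimes k[W\backslash F]$ has a finite filtration with all factors isomorphic to $\mathfrak m/I_G$. Applying Lemma 4.1(d) once for each factor gives
$$\mu(I_U\cap I_{G\cap W})\le\mu(I_U)=\operatorname{rk}U.$$
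As $W$ decreases to $U$, these ideals decrease to $I_{G\cap U}$. Lemma 4.1(b) gives $\operatorname{rk}(G\cap U)\le\operatorname{rk}U$. ∎
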